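\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\title[A short proof of the containment theorem]{A short proof of the containment theorem\\ for singular loci of reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
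Drabkin and Seceleanu determined the complex reflection groups for which the ideal $J$ of the reduced singular locus of the reflection arrangement satisfies $J^{(3)}\subseteq J^2$. We give a short proof of their theorem. It rests on the number of codimension two flats inside one reflecting hyperplane, which Schur's lemma computes. This number yields the equations of the singular locus by one argument for all groups, and it also yields the Fermat, Klein and Wiman noncontainments simultaneously. No earlier containment or noncontainment result is used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to explain, by elementary means, which reflection arrangements have the property that every polynomial vanishing to order three along the singular locus lies in the square of the ideal of that locus.

Let $\A$ be a finite set of linear hyperplanes in $V=\C^n$ and let $R=\C[x_1,\ldots,x_n]$. An intersection $X$ of members of $\A$ is called a \emph{flat}, and $P_X\subseteq R$ denotes its ideal. The ideal of the reduced singular locus of $\A$ and its symbolic powers are
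\[
J(\A)=\bigcap_X P_X \qquad\text{and}\qquad J(\A)^{(r)}=\bigcap_X P_X^r,
\]
where $X$ runs over the flats of codimension two and an empty intersection equals $R$. We are interested in the arrangement $\A(G)$ of reflecting hyperplanes of a finite complex reflection group $G\subseteq\GL(V)$.

By \cite{ELS,HH}, one always has $J(\A)^{(4)}\subseteq J(\A)^2$. The exponent $4$ cannot be lowered to $3$ for the Fermat arrangements \cite{DST,HS}, nor for those of Klein and Wiman \cite{BNAL,Se,BDH}. In the notation of Shephard and Todd \cite{ST}, these belong to the groups $G(m,m,3)$ with $m\geq3$, $G_{24}$ and $G_{27}$. Drabkin and Seceleanu \cite{DS} then decided the question for every reflection group. Their result, which we reprove, is the following.

\begin{thmA}[Theorem \ref{thm:main}]
\label{thm:A}
For a finite complex reflection group $G$, the ideal $J=J(\A(G))$ fails to satisfy $J^{(3)}\subseteq J^2$ exactly when some irreducible factor of $G$ is, as a reflection group, one of
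\begin{equation}
\label{eq:list}
G(m,m,n)\ \ (m,n\geq 3),\quad G_{24},\quad G_{27},\quad G_{29},\quad G_{33},\quad G_{34}.
\end{equation}
\end{thmA}

The proof in \cite{DS} first shows that $J$ is an ideal of maximal minors, by comparing multiplicities for three infinite families and fifteen exceptional groups in turn. Linkage theory then reduces the problem to flats of codimension three, whose fixers are identified group by group. In rank three, the containments come from a theorem of Grifo, Huneke and Mukundan \cite{GHM}, and the noncontainments are quoted from the papers above.

We retain from \cite{DS} the idea of presenting $J$ by minors, as well as the reductions to irreducible groups and to codimension three. The separate multiplicity computations are replaced by the next statement, whose proof does not involve the classification.

\begin{thmA}[Theorem \ref{thm:equations}]
\label{thm:B}
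Let $G$ be irreducible of rank $n\geq3$ with $N$ reflecting hyperplanes, and let $U$ be $V$ or $V^*$. Let $u_1,\ldots,u_n\colon V\to U$ be homogeneous equivariant polynomial maps whose determinant is a reduced equation of $\A(G)$. If $\deg u_n=2N/n-1$, then the maximal minors of the matrix with columns $u_1,\ldots,u_{n-1}$ generate $J(\A(G))$.
\end{thmA}

The two choices of $U$ give the two halves of Theorem \ref{thm:A}. For the groups outside \eqref{eq:list} we can take $U=V$. Near any flat of codimension three, $J$ then has three generators satisfying $x_1h_1+x_2h_2+x_3h_3=0$, and Euler's formula gives the containment. The fixer of the flat never has to be identified. For the rank three groups in \eqref{eq:list} we can take $U=V^*$. The containment would then produce a nonzero invariant of degree $2N/3$ vanishing on all $N$ hyperplanes, which is absurd.

Section \ref{s:background} lists the classical facts that we assume. Theorem \ref{thm:B} is proved in section \ref{s:equations}, and section \ref{s:localization} contains two lemmas on passing to flats. Theorem \ref{thm:A} is proved in section \ref{s:containment} and restated as a numerical criterion in section \ref{s:questions}.

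\section{Background}
\label{s:background}

\subsection{Reflection arrangements}

For $H\in\A$, let $\ell_H$ be a linear form defining $H$. Put $N=|\A|$ and $F=\prod_{H\in\A}\ell_H$. For a flat $X$, put
\[
\A_X=\{H\in\A\mid H\supseteq X\},\qquad F_X=\prod_{H\in\A_X}\ell_H,\qquad J_X=J(\A_X).
\]

When $\A=\A(G)$, we fix a $G$-invariant Hermitian inner product. For each $H\in\A$ we choose a unit normal vector $r_H$ and a reflection $s_H\in G$ fixing $H$. Thus $s_H(v)-v=c_H\langle v,r_H\rangle r_H$ with $c_H\neq0$. For distinct $H,K\in\A$, the hyperplane $s_HK$ belongs to $\A$, and
\begin{equation}
\label{eq:third}
s_HK\cap H=K\cap H,\qquad s_HK=K\iff r_H\perp r_K .
\end{equation}

We use two results from invariant theory, both covered in \cite[Chapter 6]{OT}.
\begin{itemize}
\item The ring $R^G$ is generated by algebraically independent forms $f_1,\ldots,f_n$, whose degrees are written $d_1\leq\cdots\leq d_n$. Their differentials are equivariant maps $V\to V^*$. If all reflections of $G$ have order two, then $\det(df_1,\ldots,df_n)=F$ after scaling \cite{ST,St}.
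\item There are homogeneous equivariant polynomial maps $\theta_1,\ldots,\theta_n\colon V\to V$, the \emph{basic derivations}, with $\det(\theta_1,\ldots,\theta_n)=F$ \cite{OS}. Their degrees $e_1\leq\cdots\leq e_n$ as polynomial maps are the \emph{coexponents} of $G$.
\end{itemize}

\subsection{Data from the classification}

Since Theorem \ref{thm:A} names particular groups, its proof needs some information about them. We use the following three facts.

\medskip
\noindent\textbf{(C1)} Every irreducible group of rank $n\geq3$ outside \eqref{eq:list} occurs in the table below, where $h$ is the Coxeter number; see \cite{ST} and \cite[Chapter 6 and Table B.1]{OT}. In each column, $e_n=2N/n-1$.
\[
\begin{array}{c|cccccc}
G&\text{real}&G(m,p,n),\ p<m&G_{25}&G_{26}&G_{31}&G_{32}\\ \hline
n&n&n&3&3&4&4\\
N&nh/2&n+mn(n-1)/2&12&21&60&40\\
e_n&h-1&m(n-1)+1&7&13&29&19
\end{array}
\]

\medskip
\noindent\textbf{(C2)} In the rank three groups of \eqref{eq:list}, all reflections have order two, $d_3=2N/3$, and each flat of codimension two lies on at least three hyperplanes. The data are as follows; see \cite{ST}, and \cite[Section 2]{BDH} for the last two groups.
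\[
\begin{array}{c|ccc}
G&G(m,m,3),\ m\geq 3&G_{24}&G_{27}\\ \hline
N&3m&21&45\\
d_1,d_2,d_3&3,m,2m&4,6,14&6,12,30\\
|\A_X|\text{ in codimension two}&3,m&3,4&3,4,5
\end{array}
\]

\medskip
\noindent\textbf{(C3)} Every other group in \eqref{eq:list} has a flat $X$ of codimension three for which $\A_X$ is the arrangement of some $G(m,m,3)$ with $m\geq 3$. This is visible in the usual coordinates \cite[Chapter 7]{LT}. The hyperplanes of $G(m,m,n)$ are $x_i=\zeta x_j$ with $i\neq j$ and $\zeta^m=1$. Adding the hyperplanes $\sum\zeta_ix_i=0$ with $\zeta_i^m=1$ and $\prod\zeta_i=1$ gives $\A(G_{29})$ for $(m,n)=(4,4)$ and $\A(G_{34})$ for $(m,n)=(3,6)$. The hyperplanes of $G_{34}$ through $(0,0,0,0,1,-1)$ form the arrangement of $G_{33}$. In all cases, take $X=\{x_1=x_2=x_3=0\}$.

\subsection{Commutative algebra}

Let $M$ be an $n\times(n-1)$ matrix over $R$ whose signed maximal minors $g_1,\ldots,g_n$ generate an ideal $I$ of height two. The Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} states that
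\begin{equation}
\label{eq:HB}
0\longrightarrow R^{n-1}\xrightarrow{\ M\ }R^n\xrightarrow{(g_1,\ldots,g_n)}I\longrightarrow0
\end{equation}
is exact. By the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Ei}, the associated primes of a finitely generated $R$-module of projective dimension $d$ have height at most $d$. In particular, $I$ has no embedded primes.

Adjoining variables to $R$ is faithfully flat and commutes with products and finite intersections of ideals. Variables that do not occur in the equations of an arrangement therefore have no effect on whether $J^{(3)}\subseteq J^2$.

\section{Defining equations}
\label{s:equations}

In this section $G$ is irreducible of rank $n\geq3$, $\A=\A(G)$ and $J=J(\A)$.

\subsection{Counting flats in a hyperplane}

The following count is known. It appears in \cite{Hi} for rank three, in \cite{OST} for real groups, and in \cite[Proposition 7.27]{dBP} in general. We include a proof, which uses the sums of projections familiar from the Dunkl systems of \cite{CHL}.

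\begin{lem}
\label{lem:count}
Each $H\in\A$ contains exactly $N+1-2N/n$ flats of codimension two.
\end{lem}

\begin{proof}
Let $\pi_K$ be the orthogonal projection onto $\C r_K$. The operator $\sum_{K\in\A}\pi_K$ commutes with $G$ and has trace $N$, so it is the scalar $N/n$ by Schur's lemma.

Let $X$ be a flat of codimension two and put $m_X=|\A_X|$. Then $\sum_{K\in\A_X}\pi_K$ acts on the plane $X^\perp$ as the scalar $m_X/2$. If the reflections $s_K$ with $K\in\A_X$ act irreducibly on $X^\perp$, this is Schur's lemma again. Otherwise they preserve two orthogonal lines in $X^\perp$, and each $r_K$ lies on one of these. In that case $m_X=2$ and the sum is the identity.

Let $t$ be the number of flats $X\subset H$ of codimension two. Each $K\neq H$ contains exactly one of them. Summing over these flats, we obtain
\[
N-1=\sum_X(m_X-1),\qquad
\frac Nn-1=\sum_{K\neq H}\langle\pi_Kr_H,r_H\rangle=\sum_X\Big(\frac{m_X}2-1\Big).
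\]
Subtracting twice the second equation from the first gives $t=N+1-2N/n$.
\end{proof}

\subsection{The ideal of minors}

Descriptions of $J$ by minors were obtained in \cite{BDH} for $G_{24}$ and $G_{27}$, and case by case in \cite[Theorem 3.1]{DS} in general. For real groups, these minors are also studied in \cite{GMS}, and their restrictions to the hyperplanes in \cite{AFS}. The argument below exploits the fact that their degree is the number in Lemma \ref{lem:count}.

\begin{thm}
\label{thm:equations}
Let $U$ be $V$ or $V^*$, and let $u_1,\ldots,u_n\colon V\to U$ be homogeneous equivariant polynomial maps with $\det(u_1,\ldots,u_n)=F$ and $\deg u_n=2N/n-1$. Define $g_1,\ldots,g_n\in R$ by
\begin{equation}
\label{eq:minors}
\det(u_1,\ldots,u_{n-1},a)=\sum_{i=1}^n a_ig_i\qquad\text{for }a\in R^n.
\end{equation}
Then $J=(g_1,\ldots,g_n)$, and $u_1,\ldots,u_{n-1}$ form a basis for the syzygies of $g_1,\ldots,g_n$.
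\end{thm}

\begin{proof}
The ideal $I=(g_1,\ldots,g_n)$ contains $F$ and is $G$-stable by equivariance. It is generated in degree $t=N+1-2N/n$, and $t<N$ because $N\geq n$.

At points of $H\in\A$, the maps $u_j$ take values in the hyperplane of $U$ fixed by $s_H$. At points of a codimension two flat $H\cap K$, they therefore take values in a subspace of dimension $n-2$. This shows that $I\subseteq J$. Also, in a suitable basis of $U$, one row of the matrix $(u_1,\ldots,u_{n-1})$ vanishes on $H$. Hence the image of $I$ in $R/(\ell_H)$ is generated by a single form $q_H$ of degree $t$. By Lemma \ref{lem:count}, $q_H$ vanishes on $t$ distinct hyperplanes of $H$. So $q_H$ is either zero or a product of equations of these $t$ hyperplanes.

We show that the $G$-stable set $\B=\{H\in\A\mid q_H=0\}$ is empty. It is not all of $\A$, since $I\neq0$ and $t<N$. If it were nonempty, its normal vectors would span $V$ by irreducibility. We could then choose $K\in\B$ and $H\notin\B$ with $r_K\not\perp r_H$. By \eqref{eq:third}, $K$ and $s_HK$ are distinct members of $\B$ that meet $H$ in the same subspace. The product of their equations divides every $g_i$, so $q_H$ has a repeated factor. This contradicts the previous paragraph.

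Since $F\in I$, the description of the $q_H$ shows that $I$ and $J$ have the same zero set. Thus \eqref{eq:HB} applies. It gives the assertion on syzygies and shows that $I$ has no embedded primes. It remains to prove that $I$ is reduced at a general point $p$ of each codimension two flat $X=H\cap K$.

Let $L=\{df(p)\mid f\in I\}$. This is a space of linear forms vanishing on $X$, and it is stable under $s_H$ and $s_K$. As $q_H$ and $q_K$ vanish simply along $X$, it is contained in neither $\C\ell_H$ nor $\C\ell_K$. Take $0\neq\lambda\in L$. Since $X$, $r_H$ and $r_K$ span $V$, we may assume that $\lambda(r_H)\neq0$. Then $\lambda\circ s_H-\lambda\in L$ is a nonzero multiple of $\ell_H$, and so $\dim L=2$. Thus $I\subseteq P_X$ contains two elements with independent differentials at $p$, and these generate $P_X$ locally at $p$.
\end{proof}

\section{Associated primes and localization}
\label{s:localization}

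The two lemmas of this section take the place of \cite[Section 4]{DS}. The first is a standard consequence of the resolutions of symmetric powers; compare \cite{CFG}. For the square there is a direct argument.

\begin{lem}
\label{lem:ass}
If $J=J(\A)$ has projective dimension one, then the associated primes of $R/J^2$ have height at most three.
\end{lem}

\begin{proof}
Tensor a free resolution $0\to R^{k-1}\to R^k\to J\to0$ with $J$. The result
\[
0\longrightarrow J^{\oplus(k-1)}\longrightarrow J^{\oplus k}\longrightarrow J\otimes_RJ\longrightarrow0
\]
is exact, because its first map is a restriction of an injective map. So $J\otimes_RJ$ and its direct summand $\Sym^2J$ have projective dimension at most two. Every associated prime of the kernel of $\Sym^2J\to J^2$ therefore has height at most two. At a prime of height at most two, $J$ is locally the unit ideal or generated by a regular sequence, so this map is locally an isomorphism. Hence the kernel is zero and $\pd R/J^2\leq3$.
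\end{proof}

\begin{lem}
\label{lem:local}
If $J=J(\A)$ satisfies $J^{(3)}\subseteq J^2$, then $J_X^{(3)}\subseteq J_X^2$ for every flat $X$.
\end{lem}

\begin{proof}
Choose coordinates with $P_X=(x_1,\ldots,x_c)$. Both $J_X^{(3)}$ and $J_X^2$ are generated by forms in $x_1,\ldots,x_c$. Let $f\in J_X^{(3)}$ be such a form. The polynomial $w=F/F_X$ vanishes on every codimension two flat that does not contain $X$, so $w^3f\in J^{(3)}\subseteq J^2\subseteq J_X^2$. Substitute for $x_{c+1},\ldots,x_n$ the coordinates of a point of $X$ at which $w\neq0$. Taking the component of lowest degree then gives $f\in J_X^2$.
\end{proof}

\section{The symbolic cube and the square}
\label{s:containment}

\subsection{Reduction to irreducible groups}

The proof of the next lemma is a condensed form of the argument in \cite[Section 5.1]{DS}.

\begin{lem}
\label{lem:product}
Let $\A=\A_1\cup\A_2$, where $\A_1$ and $\A_2$ are nonempty and involve disjoint sets of variables. If $J_i=J(\A_i)$ satisfies $J_i^{(3)}\subseteq J_i^2$ for $i=1,2$, then $J=J(\A)$ satisfies $J^{(3)}\subseteq J^2$.
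\end{lem}

\begin{proof}
Let $F_i$ be the reduced equation of $\A_i$, and let $f\in J^{(3)}$. The associated primes of the complete intersection $(F_1^2,F_2^2)$ are the ideals $(\ell_H,\ell_K)$ with $H\in\A_1$ and $K\in\A_2$. At such a prime it localizes to $(\ell_H^2,\ell_K^2)$, which contains $(\ell_H,\ell_K)^3$. Hence $f=a_1F_2^2+a_2F_1^2$ for some $a_1,a_2\in R$.

If $X$ is a codimension two flat of $\A_1$, then $f$ and $F_1^2$ lie in the primary ideal $P_X^3$, while $F_2\notin P_X$. So $a_1\in J_1^{(3)}\subseteq J_1^2$, and likewise $a_2\in J_2^2$. Both $F_2J_1$ and $F_1J_2$ vanish on all codimension two flats of $\A$, and therefore $f\in(F_2J_1)^2+(F_1J_2)^2\subseteq J^2$.
\end{proof}

\subsection{Containment}

The last two steps of the following proof use ideas found in Eisenbud and Mazur \cite{EM}: testing membership in a symbolic square by minors of relations, and applying Euler's formula to symbolic powers.

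\begin{prop}
\label{prop:yes}
Let $G$ be irreducible of rank $n\geq3$ with $e_n=2N/n-1$. Then $J=J(\A(G))$ satisfies $J^{(3)}\subseteq J^2$.
\end{prop}

\begin{proof}
Theorem \ref{thm:equations}, applied to $u_j=\theta_j$, gives $J=(g_1,\ldots,g_n)$ and $\pd J=1$. It suffices to prove the containment in $S=R_P$ for each associated prime $P$ of $R/J^2$. By Lemma \ref{lem:ass}, $P$ has height at most three. If $P$ contains only one minimal prime $Q$ of $J$, then $J^{(3)}S=Q^3S\subseteq Q^2S=J^2S$. If it contains two, their sum is the ideal of a flat of codimension at least three, and so equals $P$. We may thus assume that $P=P_X=(x_1,x_2,x_3)$ for a flat $X$. Note that $J^{(r)}S=J_X^{(r)}S$ for all $r$.

\smallskip
\emph{Step 1: $JS$ has generators $h_1,h_2,h_3$ with $x_1h_1+x_2h_2+x_3h_3=0$.}

Suppose first that no three members of $\A_X$ share a flat of codimension two. By \eqref{eq:third} their normals are pairwise orthogonal. We can then choose the coordinates so that $F_X=x_1x_2x_3$, and take the generators $x_2x_3$, $x_1x_3$, $-2x_1x_2$.

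Otherwise, choose distinct $H,K\in\A_X$ such that $H\cap K$ lies on a third hyperplane. Then $F_X/(\ell_H\ell_K)\in J_X$, and so $F_X\in P^2JS$. Let $a$ be either the vector field $(x_1,x_2,x_3,0,\ldots,0)$ or a constant vector in $X$. Like the $\theta_j$, it maps each member of $\A_X$ into itself, so $F_X$ divides $\det(\theta_1,\ldots,\theta_{n-1},a)$. By \eqref{eq:minors}, the elements
\[
x_1g_1+x_2g_2+x_3g_3,\quad g_4,\quad\ldots,\quad g_n
\]
all lie in $P^2JS$. Write the first of them as $x_1b_1+x_2b_2+x_3b_3$ with $b_i\in PJS$, and set $h_i=g_i-b_i$. These satisfy the required relation, and they generate $JS$ by Nakayama's lemma.

\smallskip
\emph{Step 2: $PJ^{(2)}S\subseteq J^2S$.}

Let $f=a_1h_1+a_2h_2+a_3h_3\in J^{(2)}S$ and let $Q$ be a minimal prime of $JS$. The three elements $h_i$ span the two-dimensional vector space $QS_Q/Q^2S_Q$, so their linear relations form a line. The residues of $(a_1,a_2,a_3)$ and $(x_1,x_2,x_3)$ are both relations, whence $x_ja_i-x_ia_j\in Q$ for $1\leq i,j\leq3$. As $JS$ is radical, these elements lie in $JS$. By Step 1,
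\[
x_jf=\sum_{i=1}^3(x_ja_i-x_ia_j)h_i\in J^2S\qquad(j=1,2,3).
\]

\smallskip
\emph{Step 3: $J^{(3)}S\subseteq PJ^{(2)}S$.}

The ideal $J_X^{(3)}$ is generated by forms $f$ of positive degree in $x_1,x_2,x_3$. Their partial derivatives lie in $J_X^{(2)}$, so $(\deg f)f=\sum_{i=1}^3x_i\,\partial f/\partial x_i\in PJ_X^{(2)}$. Together with Step 2, this proves the proposition.
\end{proof}

\subsection{Noncontainment}

The next result was proved for $G(m,m,3)$ in \cite{DST,HS}, and for $G_{24}$ and $G_{27}$ in \cite{BNAL,Se,BDH}. The proof below treats these groups together. The observation that an invariant curve through a singular point of the arrangement is singular there is used in \cite{BDH}.

\begin{prop}
\label{prop:no}
Let $G$ be $G(m,m,3)$ with $m\geq3$, $G_{24}$ or $G_{27}$, and let $J=J(\A(G))$. Then $F\in J^{(3)}$ and $F\notin J^2$.
\end{prop}

\begin{proof}
By (C2), we have $F\in J^{(3)}$, and Theorem \ref{thm:equations} applies to $u_j=df_j$. Suppose that $F\in J^2$. Then $F=\sum a_ig_i$ with forms $a_i\in J$ of degree $d_3-1$. By \eqref{eq:minors} we also have $F=\sum(\partial f_3/\partial x_i)g_i$. The difference of the two expressions is a syzygy, so
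\[
\sum a_i\,dx_i=df_3-b_1\,df_1-b_2\,df_2
\]
with forms $b_j$ of degree $d_3-d_j$. The $df_j$ are invariant and $J$ is $G$-stable. After averaging this equation over $G$, we may therefore assume that $b_1$ and $b_2$ are invariant, with the $a_i$ still in $J$. For degree reasons, $b_1,b_2\in\C[f_1,f_2]$. Contracting with the Euler vector field gives
\[
\varphi:=\sum a_ix_i=d_3f_3-d_1b_1f_1-d_2b_2f_2 .
\]
Thus $\varphi$ is an invariant of degree $d_3=2N/3$ that lies in $J$. It is nonzero because $f_1,f_2,f_3$ are algebraically independent.

Let $p$ be a point of a codimension two flat $X=H\cap K$. The linear form $d\varphi(p)$ vanishes on $X$, since $\varphi$ does. It is fixed by $s_H$ and $s_K$, so it also vanishes on $r_H$ and $r_K$. Hence $d\varphi(p)=0$. By Lemma \ref{lem:count}, the restriction of $\varphi$ to any $H\in\A$ is a binary form of degree $2N/3$ with $N/3+1$ multiple roots, and so it is zero. Therefore $F$ divides $\varphi$, which is impossible as $\deg\varphi<N$.
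\end{proof}

\subsection{Conclusion}

\begin{thm}
\label{thm:main}
For a finite complex reflection group $G$, the ideal $J=J(\A(G))$ fails to satisfy $J^{(3)}\subseteq J^2$ exactly when some irreducible factor of $G$ appears in \eqref{eq:list}.
\end{thm}

\begin{proof}
Suppose that no factor appears in \eqref{eq:list}. For a factor of rank at most two, the ideal of the singular locus is the unit ideal or is generated by two variables, and the containment is clear. For a factor of higher rank, it holds by (C1) and Proposition \ref{prop:yes}. Lemma \ref{lem:product} and induction on the number of factors give the containment for $G$.

Suppose that some factor appears in \eqref{eq:list}. Either that factor has rank three, or (C3) applies to it. In both cases $\A(G)$ has a flat $X$ for which $\A_X$ is, up to unused variables, one of the arrangements in Proposition \ref{prop:no}. Then $J_X^{(3)}\not\subseteq J_X^2$, and Lemma \ref{lem:local} gives $J^{(3)}\not\subseteq J^2$.
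\end{proof}

\section{A numerical criterion and an open question}
\label{s:questions}

The proof shows that the list \eqref{eq:list} can be replaced by one equation.

\begin{cor}
\label{cor:numerical}
Let $G$ be irreducible of rank $n\geq3$ with $N$ reflecting hyperplanes. Then $J=J(\A(G))$ satisfies $J^{(3)}\subseteq J^2$ if and only if the largest coexponent of $G$ is $2N/n-1$.
\end{cor}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:yes}. It is necessary by Theorem \ref{thm:main} and (C1).
\end{proof}

Our proof of sufficiency is independent of the classification, but the proof of necessity is not.

\begin{qst}
Can the necessity of the condition in Corollary \ref{cor:numerical} be proved without the Shephard--Todd classification?
\end{qst}

\end{document}
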